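\documentclass[10pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Bh}{\mathcal{B}}
\newcommand{\Gh}{\mathcal{G}}
\newcommand{\Kh}{\mathcal{K}}
\newcommand{\Oh}{\mathcal{O}}
\newcommand{\Th}{\mathcal{T}}
\newcommand{\Uh}{\mathcal{U}}
\newcommand{\cpr}{\operatorname{cpr}}
\newcommand{\hr}{\operatorname{hr}}
\newcommand{\dr}{\operatorname{dr}}
\newcommand{\rr}{\operatorname{rr}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\dn}{\dim_{\mathrm{nuc}}}
\newcommand{\eps}{\varepsilon}
\newcommand{\nr}[1]{\par\bigskip\noindent{\bf #1}\ }
\newenvironment{stm}[1]{\noindent{\bf #1:}\ \it}{\par}
\newenvironment{proof}{\par\medskip\noindent{\bf Proof:}\ }{\hfill$\Box$\par}

\begin{document}

\title{\Large\sc Completely Positive Rank,\\ Stability and Real Rank}
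\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\setcounter{section}{-1}

\begin{abstract}
Winter showed that the completely positive rank vanishes exactly on $AF$ algebras. We prove that it is equal to one on every other stable nuclear $C^*$-algebra. In particular it differs from the decomposition rank, and it can increase on passing to a hereditary subalgebra.

The Toeplitz algebra has completely positive rank one as well. For unital nuclear $\Oh_\infty$-stable algebras, such as the Cuntz algebras, the value is two.

Finally, we disprove Winter's conjecture that the completely positive rank dominates the real rank: there is a simple unital $AH$ algebra for which the first is finite and the second infinite. The inequality becomes true when the completely positive rank is replaced by the nuclear dimension.
\end{abstract}

\section{\large\sc Introduction}

The completely positive rank, $\cpr A$, was defined by Winter in \cite{W1}. It was the first dimension theory to treat the c.p.\ approximations of a nuclear $C^*$-algebra as open coverings. The main theorems of \cite{W1} say that $\cpr C_0(X)=\dim X$, and that $\cpr A=0$ if and only if $A$ is $AF$.

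Three variants followed: the homogeneous rank $\hr$ \cite{W2}, the decomposition rank $\dr$ \cite{KW} and the nuclear dimension \cite{WZ2}. One has $\cpr A\le\hr A\le\dr A$, and Kirchberg and Winter left open whether these numbers can differ (\cite{KW}, Remarks 3.2). The last two theories have since been computed in many cases. Both are Morita invariant, and both give $\dim\hat A$ for continuous trace algebras. Simple unital algebras are treated in \cite{W3} and \cite{CETWW}. The nuclear dimension is one for nuclear $\Oh_\infty$-stable algebras \cite{BGSW} and for the Toeplitz algebra \cite{BW}; see \cite{EFS} for recent work on extensions. However, finite decomposition rank forces quasidiagonality, and finite nuclear dimension does not provide contractive approximations. So none of this bounds the completely positive rank of an infinite algebra. To our knowledge, no algebra with $\cpr A\neq\dr A$ was known.

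We extend the zero-dimensional theorem of \cite{W1} to a complete computation for stable algebras. For every nonzero separable $A$,
\[
\cpr(A\otimes\Kh)=\begin{cases}0&\text{if $A$ is $AF$,}\\ 1&\text{if $A$ is nuclear and not $AF$,}\\ \infty&\text{if $A$ is not nuclear}\end{cases}
\]
(Theorem 2.3). No regularity or finiteness assumption is involved. This separates $\cpr$ and $\hr$ from $\dr$. It also gives a negative answer to the question on hereditary subalgebras in \cite{W1}, 6.2.

In \cite{W1}, 6.3, Winter asked whether an infinite algebra can have finite completely positive rank, and what the values are for the Toeplitz algebra $\Th$ and the Cuntz algebras. We show that $\cpr\Th=1$ (Theorem 3.6), and that $\cpr A=2$ whenever $A$ is unital, nuclear and $\Oh_\infty$-stable (Theorem 3.3).

He also conjectured that $\rr A\le\cpr A$, where $\rr$ is the real rank (\cite{W1}, 5.1.5). We construct a simple unital $AH$ algebra with $\cpr A<\infty$ and $\rr A=\infty$ (Theorem 4.4). On the other hand we prove that $\rr A\le\dn A$ always holds (Theorem 4.6), an inequality which we have not found in the literature.

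The reason for this behaviour is combinatorial. To a c.p.\ approximation one can attach a graph recording which of its pieces fail to be orthogonal. The homogeneous rank bounds the cliques of this graph, whereas the decomposition rank bounds its chromatic number. For open coverings, barycentric subdivision removes the difference. For operators it persists, since there are large families of nearly orthogonal vectors.

We owe our tools to several sources. All upper bounds except the one for $\Th$ start from a theorem of Hirshberg, Kirchberg and White \cite{HKW}. The vectors in Section 2 are of the kind studied by Konyagin, Kashin and Alon, see \cite{Al}. The cubic identity in 3.1 is in the spirit of Rosenfeld's theorem \cite{Ro}, and the cutting in 3.5 follows ideas of \cite{BW}. Lemma 4.1 adapts the random tensor products of Alon and Szegedy \cite{AS}. The use of Euler classes to bound ranks from below is due to Villadsen \cite{Vi}; related tensor products of bundles appear in \cite{HRW}.

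Section 1 reduces upper bounds to a problem about splitting a single projection. Sections 2 and 3 deal with stable and with infinite algebras, and Section 4 with the real rank. Section 5 lists what we have not been able to decide.

\section{\large\sc Preliminaries}

\nr{1.1} Apart from algebras $\Bh(H)$, biduals and sequence algebras, all $C^*$-algebras are separable. Tensor products are minimal.

Let $F$ be finite-dimensional. A c.p.\ map $\varphi:F\to A$ has strict order at most $n$ if among any $n+2$ mutually orthogonal minimal projections of $F$ there are two with orthogonal images. We have $\cpr A\le n$ if $\mathrm{id}_A$ is a pointwise limit of compositions $A\xrightarrow{\psi}F\xrightarrow{\varphi}A$ of c.p.\ contractions with $\varphi$ of strict order at most $n$.

For $\hr A\le n$ one also asks that $\varphi$ have order zero on each matrix block. For $\dr A\le n$, the algebra $F$ must be a direct sum of $n+1$ ideals on each of which $\varphi$ has order zero. If $\varphi$ is only required to be contractive on each of these ideals, one obtains $\dn A\le n$.

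A c.p.\ order zero map into $A$ with unital domain has the form $\varphi=h\pi(\cdot)$, where $h=\varphi(1)$ and $\pi$ is a $*$-homomorphism into $A^{**}$ commuting with $h$. Moreover, $f(h)\pi(x)\in A$ if $f$ is continuous and $f(0)=0$ (\cite{WZ1}). If the domain is a matrix algebra, then $\|\varphi(x)\|=\|h\|\|x\|$.

\nr{1.2} The {\it graph} of a finite family of positive elements has the indices as vertices, two distinct indices being adjacent if the corresponding elements are not orthogonal.

Suppose the maps $\varphi_v:F_v\to A$ have order zero, and the graph of $(\varphi_v(1))_v$ has no clique with $n+2$ vertices. Then $\sum_v\varphi_v:\bigoplus_vF_v\to A$ has strict order at most $n$. Indeed, among $n+2$ orthogonal minimal projections, two lie either in the same summand or in nonadjacent summands.

\nr{1.3} \begin{stm}{Definition}
Let $e$ be a projection in a $C^*$-algebra $D$ and $t=(t_1,\dots,t_N)$ a probability vector. An $(n,\eps)$-splitting of $e$ along $t$ is a finite family $(h_v)_{v\in V}$ in $D_+$, together with a partition $V=V_1\sqcup\dots\sqcup V_N$, such that the graph of the family has no clique with $n+2$ vertices and
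\[
\Big\|\sum_{v\in V_k}h_v-t_ke\Big\|\le\eps,\qquad k=1,\dots,N.
\]
\end{stm}

\nr{1.4} \begin{stm}{Theorem}
{\rm(\cite{HKW}, Theorem 1.4)} Every finite subset of a nuclear $C^*$-algebra has arbitrarily good c.p.\ approximations $(F,\psi,\theta)$ in which $\psi$ is contractive and $\theta$ is a finite convex combination of contractive order zero maps.
\end{stm}

\nr{1.5} \begin{stm}{Proposition}
Let $A_1\subset A_2\subset\dots$ be nuclear subalgebras of $A$ with dense union. Suppose that for every $j$, every probability vector $t$ and every $\eps>0$, the inclusion $A_j\subset A$ is a composition of $*$-homomorphisms
\[
A_j\xrightarrow{\ \iota\ }B\xrightarrow{\ b\mapsto b\otimes e\ }B\otimes D\xrightarrow{\ \kappa\ }A,
\]
where $e\in D$ has an $(n,\eps)$-splitting along $t$. Then $\cpr A\le\hr A\le n$.
\end{stm}

\begin{proof}
Given a finite subset of $A_j$, take an approximation $(F,\psi,\theta)$ for it as in 1.4, with $\theta=\sum_{k=1}^Nt_k\theta_k$. Apply the hypothesis to this $t$ and to an $\eps$ much smaller than $1/N$. For $v\in V_k$ put
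\[
\varphi_v(x)=\kappa(\iota\theta_k(x)\otimes h_v),\qquad x\in F.
\]
These maps have order zero. By 1.2 they combine to a map $\varphi:F^{V}\to A$ of strict order at most $n$. If $\Delta:F\to F^V$ is the diagonal embedding, then $\|\varphi\Delta(x)-\theta(x)\|\le N\eps\|x\|$. In particular $\|\varphi\|\le1+N\eps$. Divide $\varphi$ by $1+N\eps$ and extend $\Delta\psi$ to $A$ by Arveson's theorem.
\end{proof}

\section{\large\sc The stable case}

We need triangle-free graphs with a large spectral gap. The ones in \cite{Al} would do, but the following Cayley graphs are quicker to check.

\nr{2.1} \begin{stm}{Lemma}
For $\eta>0$ there are a triangle-free graph $\Gamma$ on a set $V$ of $m\ge1/\eta$ vertices and a real symmetric matrix $G=(G_{\alpha\beta})_{\alpha,\beta\in V}$ with these properties:\\
(i) $G_{\alpha\beta}=0$ unless $\alpha$ and $\beta$ are adjacent; in particular $G_{\alpha\alpha}=0$.\\
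(ii) With $c=m^{-1/2}(1,\dots,1)\in\C^V$, the matrix $R=G-cc^*$ satisfies $Rc=0$ and $\|R\|\le\eta$.
\end{stm}

\begin{proof}
Let $p\equiv2\pmod3$ be a large prime. Let $\Gamma$ be the Cayley graph of $V=\F_p^2$ with respect to the $2(p-1)$ elements $\pm(x,x^2)$, $x\ne0$.

A triangle would give nonzero $x,y,z$ with $(x,x^2)+(y,y^2)=\pm(z,z^2)$. The plus sign forces $2xy=0$. The minus sign forces $x^2+xy+y^2=0$, which is impossible because $\F_p$ has no primitive cube root of unity.

Let $G$ be the adjacency matrix divided by $2(p-1)$. Then $Gc=c$, and the remaining eigenvalues are
\[
\frac1{p-1}\,\mathrm{Re}\sum_{x\neq0}e^{2\pi i(ax+bx^2)/p},\qquad(a,b)\ne(0,0).
\]
By the evaluation of Gauss sums, their moduli are at most $(\sqrt p+1)/(p-1)$.
\end{proof}

\medskip
We keep this notation until the end of Section 3, and write $(e_\alpha)$ for the standard basis of $\C^V$. Diagonalizing the positive matrix $R+\eta1$, we obtain a real $V\times V$ matrix $W$ with
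\begin{equation}\label{W}
cc^*+W^*W=G+\eta1,\qquad WW^*\ \text{diagonal},\qquad\|W\|^2\le2\eta.
\end{equation}
For any probability vector $t$ there is a partition $V=\bigsqcup_kV_k$ with $\big||V_k|/m-t_k\big|\le1/m\le\eta$.

\nr{2.2} \begin{stm}{Lemma}
A rank one projection $e\in\Kh$ has $(1,\eps)$-splittings along every $t$, for every $\eps>0$.
\end{stm}

\begin{proof}
Write $e=\xi\xi^*$ and embed $\C^V$ in the orthogonal complement of $\xi$. Put $v=\xi c^*+W$ and $v_\alpha=ve_\alpha$. By (\ref W) we have $v^*v=G+\eta1$. Hence the graph of the operators $h_\alpha=v_\alpha v_\alpha^*$ is contained in $\Gamma$.

Let $P_k$ be the projection of $\C^V$ onto $\C^{V_k}$. Then $\sum_{\alpha\in V_k}h_\alpha=vP_kv^*$. This is within $2\|W\|+\|W\|^2$ of $\xi c^*P_kc\,\xi^*=(|V_k|/m)e$. Now take $\eta$ small.
\end{proof}

\nr{2.3} \begin{stm}{Theorem}
Let $A$ be a nonzero stable $C^*$-algebra. Then $\cpr A=\hr A$. The common value is $0$ if $A$ is $AF$, is $1$ if $A$ is nuclear and not $AF$, and is $\infty$ otherwise.
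\end{stm}

\begin{proof}
Suppose $A$ is nuclear. The union of the subalgebras $A_j=A\otimes M_j$ is dense in $A\otimes\Kh\cong A$. There is an isomorphism $A\otimes\Kh\cong A_j\otimes\Kh$ which carries $A_j$ to $A_j\otimes e$. So 1.5 and 2.2 give $\hr A\le1$.

Both ranks vanish on $AF$ algebras. By \cite{W1}, Theorem 4.2.3, they vanish on no others. Either of them can be finite only if $A$ is nuclear.
\end{proof}

\nr{2.4} {\bf Examples:} Let $X$ be compact and metrizable with $\dim X\ge2$, and let $A=C(X)\otimes\Kh$. Then
\[
\cpr A=\hr A=1,\qquad\dr A=\dn A=\dim X.
\]
The full hereditary subalgebra $C(X)\subset A$ has completely positive rank $\dim X$, which may be infinite. We also see that the equality $\hr A=\dim\hat A$, proved in \cite{W2} for certain continuous trace algebras, does not extend to all of them.

\section{\large\sc Infinite $C^*$-algebras}

The vectors in 2.2 reach slightly outside the range of $e$. In a unital algebra the space they reach into has to be covered too, and we first show that this can raise the order.

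\nr{3.1} \begin{stm}{Proposition}
If the unit of $A\neq0$ is properly infinite, then $\cpr A\ge2$.
\end{stm}

\begin{proof}
Choose isometries $s_1,s_2,s_3$ with orthogonal ranges, and put $\eps=1/30$. Suppose $(F,\psi,\varphi)$ is a c.p.\ approximation for $1,s_1,s_2,s_3$ within $\eps$, with $\varphi$ of strict order at most one.

Write $1_F$ as a sum of minimal projections $p_i$. Put $h_i=\varphi(p_i)$, $S=\sum h_i$ and $\mu=\max\|h_i\|$. Then $1-\eps\le S\le1$. If $i,j,k$ are distinct, two of $h_i,h_j,h_k$ are orthogonal, so $h_i^{1/2}h_jh_kh_i^{1/2}=0$. Hence
\[
(1-\eps)^2h_i\le h_i^{1/2}S^2h_i^{1/2}=h_i^{1/2}\Big(\sum_jh_j^2+h_i(S-h_i)+(S-h_i)h_i\Big)h_i^{1/2}\le3\mu h_i.
\]
Thus $\mu>1/4$, and $F$ has a block $M_r$ with $\|\varphi(1_{M_r})\|>1/4$.

Let $x_j$ be the component of $\psi(s_j)$ in this block. The Schwarz inequality for $\psi$ gives $\sum_jx_jx_j^*\le1$, so
\begin{equation}\label{tr}
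\sum_{j=1}^3\Tr(x_j^*x_j)\le r.
\end{equation}
The Schwarz inequality for $\varphi$ gives
\[
0\le\varphi(1_{M_r}-x_j^*x_j)\le1-\varphi\psi(s_j)^*\varphi\psi(s_j)\le2\eps.
\]
If $\varphi$ has order zero on $M_r$, it follows that $x_j^*x_j\ge1-8\eps$, which contradicts (\ref{tr}).

Otherwise $\varphi|_{M_r}$ has strict order $r-1$ by \cite{W1}, Lemma 3.14, so $r=2$. Compose $\varphi|_{M_2}$ with a state attaining the norm of $\varphi(1_{M_2})$, and normalize. This gives a state $\omega$ on $M_2$ with $\omega(x_j^*x_j)\ge1-8\eps>2/3$ for all $j$. Since $\omega\le\Tr$, we again contradict (\ref{tr}).
\end{proof}

\nr{3.2} \begin{stm}{Lemma}
The unit of $\Oh_\infty$ has $(2,\eps)$-splittings along every $t$, for every $\eps>0$.
\end{stm}

\begin{proof}
We cut the unit into ten pieces and use the vectors of 2.2 on each of them. Correction terms make the families of consecutive pieces exactly orthogonal.

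Write $1=\sum_{l\in\Z/10}P_l$, where each projection $P_l$ dominates the range of an isometry. There are partial isometries $s_{l,j}$ and $r_{l,\gamma,\beta}$ (for $j,\gamma,\beta\in V$) with initial projection $P_l$ and mutually orthogonal ranges, such that the range of $s_{l,j}$ lies under $P_{l+1}$ and that of $r_{l,\gamma,\beta}$ under $P_{l+3}$. With $b=\eta^{1/4}$, define
\begin{align*}
x_{l,\alpha}&=\sum_jW_{j\alpha}\,s_{l,j},\qquad
y_{l,\alpha}=-b^{-1}\sum_{\gamma,j}W_{j\gamma}\,r_{l-1,\gamma,\alpha}\,s_{l-1,j}^*,\\
z_{l,\alpha}&=b\,m^{-1/2}\sum_\beta r_{l,\alpha,\beta},\qquad
v_{l,\alpha}=m^{-1/2}P_l+x_{l,\alpha}+y_{l,\alpha}+z_{l,\alpha}.
\end{align*}
We have $v_{l,\alpha}=v_{l,\alpha}P_l$. The four summands of $v_{l,\alpha}$ have ranges under $P_l$, $P_{l+1}$, $P_{l+2}$ and $P_{l+3}$, respectively. Using (\ref W) we obtain
\begin{align}
v_{l,\alpha}^*v_{l,\beta}&=G_{\alpha\beta}P_l+\delta_{\alpha\beta}\Big((\eta+b^2)P_l+b^{-2}\sum_j(WW^*)_{jj}\,s_{l-1,j}s_{l-1,j}^*\Big),\label{g0}\\
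v_{l,\alpha}^*v_{l+1,\beta}&=m^{-1/2}x_{l,\alpha}^*+z_{l,\alpha}^*y_{l+1,\beta}=0,\label{g1}\\
v_{l,\alpha}^*v_{l-2,\beta}&=m^{-1/2}y_{l-2,\beta},\qquad v_{l,\alpha}^*v_{l-3,\gamma}=m^{-1/2}z_{l-3,\gamma}.\label{g2}
\end{align}
If $l-l'\in\{4,5,6\}$, then $v_{l,\alpha}^*v_{l',\beta}=0$.

For $\sigma=(\gamma,\beta)\in V^2$ let $Q_{l,\sigma}$ be the range projection of $r_{l-3,\gamma,\beta}$. For one further index $\sigma=*$, let $Q_{l,*}$ be the remainder of $P_l$. These projections commute with the right hand side of (\ref{g0}). Put
\[
h_{l,\sigma,\alpha}=v_{l,\alpha}Q_{l,\sigma}v_{l,\alpha}^*,
\]
and call $l$ the level of the vertex $(l,\sigma,\alpha)$.

Consider a clique in the graph of this family. By (\ref{g0}), its vertices of any one level have the same $\sigma$, and their last indices are pairwise adjacent in $\Gamma$. So there are at most two of them. By (\ref{g1}), distinct levels in the clique differ by $\pm2$ or $\pm3$. No three of these numbers add up to $0$ modulo $10$, so at most two levels occur.

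Suppose two levels occur, say $l$ and one of $l-2$, $l-3$. Let $(l,\sigma,\alpha)$ belong to the clique. By (\ref{g2}) we have $\sigma=(\gamma,\beta)\in V^2$, every neighbour of level $l-2$ has last index $\beta$, and every neighbour of level $l-3$ has last index $\gamma$. Hence the clique has only one vertex on its second level. In all cases it has at most three vertices.

Finally, the row $(x_{l,\alpha}+y_{l,\alpha}+z_{l,\alpha})_{\alpha\in V}$ has squared norm at most $2\eta+2\eta b^{-2}+b^2$, by the computation that gave (\ref{g0}). This tends to $0$ with $\eta$. As in 2.2, it follows that
\[
\sum_{l,\sigma}\sum_{\alpha\in V_k}h_{l,\sigma,\alpha}=\sum_l\sum_{\alpha\in V_k}v_{l,\alpha}v_{l,\alpha}^*
\]
is within $\eps$ of $t_k\sum_lP_l=t_k1$ when $\eta$ is small.
\end{proof}

\nr{3.3} \begin{stm}{Theorem}
If $A$ is nuclear and $A\cong A\otimes\Oh_\infty$, then $\hr A\le2$. If $A$ is also unital and nonzero, then $\cpr A=\hr A=2$.
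\end{stm}

\begin{proof}
Since $\Oh_\infty\cong\Oh_\infty^{\otimes\infty}$ (\cite{KP}), we can apply 1.5 and 3.2 to the subalgebras $A\otimes\Oh_\infty^{\otimes j}$ of $A\otimes\Oh_\infty^{\otimes\infty}\cong A$. The lower bound is 3.1.
\end{proof}

\nr{3.4} {\bf Examples:} (i) Kirchberg algebras absorb $\Oh_\infty$ (\cite{KP}). Hence $\cpr\Oh_n=2$ for $2\le n\le\infty$, while $\cpr(\Oh_n\otimes\Kh)=1$.\\
(ii) Let $A$ be simple, unital, nuclear and $\mathcal Z$-stable, and suppose it satisfies the UCT. Then $A$ is either finite or purely infinite (\cite{Rr}). In the finite case $\dr A\le1$ by \cite{TWW} and \cite{CETWW}. So $\cpr A$ is $2$ if $A$ is infinite and $1$ if $A$ is finite.

\nr{3.5} We turn to the Toeplitz algebra $\Th\subset\Bh(H)$, with symbol map $\sigma:\Th\to C(S^1)$. Fix $0<\eps<1$ and a finite set $\Gh\subset\Th$ of contractions with $1\in\Gh$. We write $x\approx y$ if $\|x-y\|$ is at most an absolute constant times $\eps$.

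Choose a partition of unity $(f_i)_{i\in I}$ on $S^1$, points $x_i\in S^1$ and a decomposition $I=I_0\sqcup I_1$ into nonempty sets such that:
\begin{itemize}
\item $f_i(x_j)=\delta_{ij}$, and the $f_i$ within each $I_\nu$ are mutually orthogonal;
\item for $a\in\Gh$, the function $\sigma(a)$ is within $\eps$ of $\chi_i(a):=\sigma(a)(x_i)$ on the support of $f_i$.
\end{itemize}

\begin{stm}{Lemma}
There are positive contractions $h_i\in\Th$ with $\sigma(h_i)=f_i$ $(i\in I)$, positive contractions $k_i$ of finite rank $(i\in I_1)$, a finite-dimensional Hilbert space $N$, an operator $X:N\to H$ with $\|X\|^2\le2$, and a unital c.p.\ map $\psi:\Th\to\Bh(N)$, such that:\\
(i) the $h_i$, $i\in I_0$, are mutually orthogonal;\\
(ii) the $h_i$ and $k_i$, $i\in I_1$, are all mutually orthogonal;\\
(iii) $h_iX=0$ for all $i\in I$;\\
(iv) $a\approx\sum_{i\in I}\chi_i(a)h_i+\sum_{i\in I_1}\chi_i(a)k_i+X\psi(a)X^*$ for $a\in\Gh$.
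\end{stm}

\begin{proof}
Lift the $f_i$ to positive contractions $g_i$ which are orthogonal within each $I_\nu$. Apply the Weyl--von Neumann theorem to each $g_i$ on the closure of its range. We may then assume that, for $\nu=0,1$, the $g_i$ with $i\in I_\nu$ are diagonal in a common orthonormal basis. By a $\nu$-projection we mean the projection onto the span of an initial segment of that basis. Put $\Phi_\nu(a)=\sum_{I_\nu}\chi_i(a)g_i$.

Let $u$ belong to a quasicentral approximate unit of $\Kh$, and put
\[
d_0=(1-u)^{1/2}\Big(\sum_{I_0}g_i\Big)(1-u)^{1/2},\qquad d_1=1-d_0,\qquad\Theta_\nu(a)=d_\nu^{1/2}a\,d_\nu^{1/2}.
\]
Since $\Th/\Kh$ is commutative, we can choose $u$ so that $d_0$ commutes with $\Gh$ as nearly as we wish. In particular we can achieve $a\approx\Theta_0(a)+\Theta_1(a)$ on $\Gh$.

For $a\in\Gh$, the operator $E=\Theta_\nu(a)-\Phi_\nu(a)$ has essential norm at most $\eps$. So $\|E-pEp\|\le3\eps$ for every large $\nu$-projection $p$. As $p$ commutes with $\Phi_\nu(a)$, this means
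\begin{equation}\label{cut}
\Theta_\nu(a)\approx p\,\Theta_\nu(a)\,p+(1-p)\Phi_\nu(a).
\end{equation}
Choose a $1$-projection $p_1$ and then a $0$-projection $p_0$, both satisfying (\ref{cut}), with $\|(1-p_0)p_1\|<\eps$. Next choose a $1$-projection $q\ge p_1$ with $\|(1-q)p_0\|$ so small that $p_0\le wqw^*$ for some unitary $w\in1+\Kh$ with $\|w-1\|<\eps$. Define
\begin{gather*}
h_i=(1-p_0)g_i\quad(i\in I_0),\\
h_i=w(1-q)g_iw^*,\quad k_i=w(q-p_1)g_iw^*\quad(i\in I_1),\\
\Theta(a)=p_0\Theta_0(a)p_0+p_0p_1\Theta_1(a)p_1p_0.
\end{gather*}
Let $N$ be the range of $\Theta(1)$. Put $X=\Theta(1)^{1/2}|_N$ and $\psi=\Theta(1)^{-1/2}\Theta(\cdot)\Theta(1)^{-1/2}$, with the inverse taken on $N$. Then (i) and (ii) are clear, (iii) follows from $N\subset p_0H$, and (iv) follows from (\ref{cut}).
\end{proof}

\nr{3.6} \begin{stm}{Theorem}
$\cpr\Th=\hr\Th=1$.
\end{stm}

\begin{proof}
As $\Th$ is not $AF$, we only have to show $\hr\Th\le1$. We use the notation of 3.5. The plan is to replace the term $X\psi(\cdot)X^*$ by order zero maps indexed by $\Gamma$, and to subdivide the $k_i$ so that no triangles arise.

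{\it Step 1: making room.} Let $L_i$, $i\in I$, be infinite-dimensional separable Hilbert spaces. Represent $\Th$ on $\hat H=H\oplus\bigoplus_iL_i$ by $\rho(a)=a\oplus\bigoplus_i\chi_i(a)1_{L_i}$. Voiculescu's theorem \cite{Vo} gives a unitary $U:H\to\hat H$ such that $UaU^*-\rho(a)$ is compact for all $a\in\Th$ and has norm less than $\eps$ for $a\in\Gh$. So $U\Th U^*=\rho(\Th)+\Kh(\hat H)$, and it suffices to approximate $\rho$ on $\Gh$ by maps into this algebra.

Take $\Gamma$ as in 2.1 for a small $\eta\le1$, and put $b=\eta^{1/4}$. For $i\in I_1$ let $\Pi_i$ be the projection onto $H_i=k_iH$, and let $\Pi=\sum\Pi_i$. Fix $o\in I_0$ and put $J=I_1\cup\{o\}$. Define
\[
C_i=H_i\otimes c^\perp\quad(i\in I_1),\qquad C_o=N\otimes\C^V,
\]
where $c^\perp\subset\C^V$. For $j\in J$, embed $C_j$ in $L_j$. Choose an isometry $\zeta_j:N\otimes\C^V\to L_j$ whose range $Z_j$ is orthogonal to $C_j$. Identifying $H_i$ with $H_i\otimes c$, we regard $H_i\otimes\C^V=H_i\oplus C_i$ as a subspace of $\hat H$.

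{\it Step 2: the maps.} Define $w_j:N\otimes\C^V\to C_j$ by
\[
w_i=\Pi_iX\otimes R\quad(i\in I_1),\qquad w_o=\big(X^*X\otimes R-X^*\Pi X\otimes R^2+4\eta1\big)^{1/2}.
\]
The operator under the square root is positive, and $\|w_j\|^2\le8\eta$ for all $j\in J$. Put
\[
v=X\otimes c^*+\sum_{j\in J}(w_j+b\,\zeta_j):N\otimes\C^V\to\hat H,\qquad v_\alpha=v(\,\cdot\otimes e_\alpha):N\to\hat H.
\]
The summands of $v$ have orthogonal ranges, so
\begin{equation}\label{vv}
v^*v=X^*X\otimes G+(4\eta+|J|b^2)1.
\end{equation}
In particular $v_\alpha^*v_\alpha$ is a scalar, and $\varphi_\alpha(x)=v_\alpha xv_\alpha^*$ is an order zero map on $\Bh(N)$. Note also that the component of $v$ in $H_i\otimes\C^V$ is
\begin{equation}\label{comp}
\Pi_iX\otimes(cc^*+R)=\Pi_iX\otimes G.
\end{equation}

For $j\in J$ define $T_j:C_j\to C_j\oplus Z_j$ by $T_j\xi=\xi-b^{-1}\zeta_jw_j^*\xi$. Then $v^*T_j=0$. Let $y_o'=1_{C_o}$, and let $y_i'=(1-k_i)\otimes1$ on $C_i$ for $i\in I_1$. We use the following positive elements of $\rho(\Th)+\Kh(\hat H)$, regarded as order zero maps on $\C$:
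\begin{itemize}
\item $\hat h_i=h_i\oplus1_{L_i\ominus(C_i\oplus Z_i)}$ for $i\in I$, where $C_i=Z_i=0$ if $i\notin J$. This is a finite rank perturbation of $\rho(h_i)$.
\item $k_{i,\gamma}=k_i\otimes e_\gamma e_\gamma^*$ for $i\in I_1$ and $\gamma\in V$.
\item $y_j=T_jy_j'T_j^*$ for $j\in J$.
\item $z_{j,\beta}$, the projection onto $\zeta_j(N\otimes e_\beta)$, for $j\in J$ and $\beta\in V$.
\end{itemize}
Let $F$ be the direct sum of the domains of all these maps and of the $\varphi_\alpha$, and let $\varphi$ be the sum of the maps. Define a unital c.p.\ map $\hat\psi:\Th\to F$ as follows: its component for each $\varphi_\alpha$ is $\psi$, and its component for a listed element with first index $i$ is $\chi_i$.

{\it Step 3: there are no triangles.} The elements $\hat h_i$ $(i\in I_0)$ and $y_j$ are mutually orthogonal. The same holds for the elements $\hat h_i$ $(i\in I_1)$, $k_{i,\gamma}$ and $z_{j,\beta}$. So the listed elements form a bipartite graph.

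By 3.5(iii) and $v^*T_j=0$, the element $\varphi_\alpha(1)$ is orthogonal to all $\hat h_i$ and all $y_j$. Its listed neighbours therefore lie on one side of this bipartite graph. So a triangle must contain two vertices $\varphi_\alpha(1)$ and $\varphi_\beta(1)$, and $\alpha,\beta$ are adjacent in $\Gamma$ by (\ref{vv}).

The third vertex is not of the form $z_{j,\gamma}$, since that is adjacent to $\varphi_\alpha(1)$ only if $\gamma=\alpha$. If it is $\varphi_\gamma(1)$ or $k_{i,\gamma}$, then (\ref{vv}) or (\ref{comp}) shows that $\alpha,\beta,\gamma$ form a triangle in $\Gamma$, which is impossible. By 1.2, $\varphi$ has strict order at most one.

{\it Step 4: the estimate.} As $\eta\to0$, both $\|v-X\otimes c^*\|$ and $\|y_j-y_j'\|$ tend to zero. For small $\eta$ and $a\in\Gh$ we thus have
\[
\sum_\alpha\varphi_\alpha\psi(a)=v(\psi(a)\otimes1)v^*\approx X\psi(a)X^*.
\]
Moreover, $\sum_\gamma k_{i,\gamma}+y_i'=k_i\oplus1_{C_i}$ for $i\in I_1$, and $\sum_\beta z_{j,\beta}=1_{Z_j}$. Adding up and using 3.5(iv), we get $\varphi\hat\psi(a)\approx\rho(a)$ for $a\in\Gh$ once $\eta$ is small. For $a=1$ this gives $\varphi(1)\approx1$, so $\varphi$ can be rescaled to a contraction.
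\end{proof}

\section{\large\sc Real rank}

Recall from \cite{BP} that a unital algebra has $\rr A\le n$ if every $(n+1)$-tuple of self-adjoint elements can be approximated by self-adjoint tuples $(b_k)$ with $\sum b_k^2$ invertible. A nonunital algebra has the real rank of its unitization.

To obtain a counterexample we split the unit of a bundle of matrix algebras whose base has dimension larger than the rank. This requires many more orthonormal bases than the size of the matrices.

\nr{4.1} \begin{stm}{Lemma}
There is an integer $K$ such that, for infinitely many $q$, the space $\ell^2(\F_2^q)$ has orthonormal bases $\Bh_1,\dots,\Bh_{4^q}$ with these properties:\\
(i) multiplication by any character of $\F_2^q$ permutes each $\Bh_i$;\\
(ii) if one vector is chosen from each of $K$ bases with distinct indices, then two of the chosen vectors are orthogonal.
\end{stm}

\begin{proof}
By a theorem of Frankl and R\"odl \cite{FR}, there is $0<\gamma<1$ such that, for $n$ divisible by $4$, a subset of $\{\pm1\}^n$ without two orthogonal vectors has at most $(2-\gamma)^n$ elements.

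Let $n=2^u$, and let $\Omega$ be the set of functions $\F_2^u\to\{\pm1\}$. For $g\in\Omega$, the vectors $n^{-1/2}g\chi$, with $\chi$ running through the characters, form an orthonormal basis $\Bh_g$. Call $\Sigma\subset\Omega$ consistent if there are characters $\chi_g$ such that no two of the vectors $g\chi_g$, $g\in\Sigma$, are orthogonal. The map $g\mapsto g\chi_g$ is at most $n$-to-one. So a consistent set has at most $n(2-\gamma)^n$ elements.

Fix $u\ge2$ so large that this number is at most $n^{-4}|\Omega|$. Then fix $K$ with $2^{|\Omega|}\le n^K$. The probability that $K$ independent uniform elements of $\Omega$ form a consistent set is at most $2^{|\Omega|}n^{-4K}\le n^{-3K}$.

For $q=ul$, choose $4^q=n^{2l}$ independent uniform words $(g_1,\dots,g_l)\in\Omega^l$. To each word assign the basis $\Bh_{g_1}\otimes\dots\otimes\Bh_{g_l}$. These bases satisfy (i). If (ii) fails for some $K$ of the words, then in each of the $l$ positions their letters form a consistent set. So (ii) fails with probability at most $n^{2lK}n^{-3lK}<1$.
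\end{proof}

\nr{4.2} Let $L$ be the complexification of the tautological real line bundle on $\R P^d$. On $Y=(\R P^d)^q$ consider the bundle
\[
E(q,d)=\bigotimes_{s=1}^q(\C\oplus L_s),
\]
where $\C$ is the trivial line bundle and $L_s$ is the pullback of $L$ from the $s$-th factor. Let $D(q,d)$ be the $C^*$-algebra of continuous sections of $\End E(q,d)$.

\medskip
\begin{stm}{Lemma}
Let $q$ be as in 4.1, with $4^q>qd$. Then the unit of $D(q,d)$ has a $(K-2,(qd+1)4^{-q})$-splitting along every $t$.
\end{stm}

\begin{proof}
The bundle $E(q,d)$ is flat. It is associated with the covering $(S^d)^q\to Y$, whose deck group acts on $(\C^2)^{\otimes q}=\ell^2(\F_2^q)$ by multiplication with characters. Choose $\delta>0$ so that the balls of radius $3\delta$ in $Y$ are evenly covered. Each sheet over such a ball, or over a smaller one, defines a trivialization of the bundle.

Put $\lambda=4^q$. By Ostrand's theorem \cite{Os}, there are finite families $\Uh_1,\dots,\Uh_\lambda$, each consisting of disjoint nonempty open sets of diameter less than $\delta$, such that every point of $Y$ is covered by all but at most $\dim Y=qd$ of the families. By compactness there are continuous functions $c_i:Y\to[0,1]$, vanishing outside $\bigcup\Uh_i$, such that at every point all but at most $qd$ of them equal $1$.

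For $U\in\Uh_i$, choose a sheet over a ball of radius $\delta$ centred in $U$. In the resulting trivialization put
\[
h_{i,U,\xi}=\lambda^{-1}c_i1_U\cdot\xi\xi^*,\qquad\xi\in\Bh_i.
\]
Then $\sum_{U,\xi}h_{i,U,\xi}=\lambda^{-1}c_i1$. Divide the indices $i$ into classes whose proportions are within $1/\lambda$ of the $t_k$. This gives the required norm estimate.

In a clique the indices $i$ are distinct, and the sets $U$ meet pairwise. So the chosen balls lie in one ball of radius $3\delta$. By 4.1(i), in a single trivialization over that ball each $h_{i,U,\xi}$ in the clique is a scalar function times $\xi'\xi'^*$, for a fixed $\xi'\in\Bh_i$. By 4.1(ii), the clique has fewer than $K$ vertices.
\end{proof}

\nr{4.3} We define compact manifolds $X_j$ and bundles $E_j$ of rank $r_j$ over them. Start with a point $X_1$ and $E_1=\C$. At step $j$, choose $q_j$ as in 4.1 and so large that the numbers
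\[
r_{j+1}=2^{q_j+1}r_j,\qquad d_j=j\,r_{j+1}
\]
satisfy $(q_jd_j+1)4^{-q_j}<1/j$. Put
\[
X_{j+1}=X_j\times\R P^{d_j}\times(\R P^{d_j})^{q_j},\qquad E_{j+1}=\big(E_j\oplus(\C^{r_j}\otimes L)\big)\otimes E(q_j,d_j).
\]
Here $L$ comes from the middle factor, and pullbacks are suppressed.

Let $A_j$ be the section algebra of $\End E_j$. Then $A_{j+1}=B_j\otimes D(q_j,d_j)$, where $B_j$ is the section algebra of $\End(E_j\oplus(\C^{r_j}\otimes L))$ over $X_j\times\R P^{d_j}$. Choose points $x_j\in X_j$ such that, for each $j$, the images in $X_j$ of the $x_l$ with $l\ge j$ are dense. Identify the fibre of $E_j$ at $x_j$ with $\C^{r_j}$, and define unital embeddings
\[
A_j\to A_{j+1},\qquad a\mapsto\big(a\oplus(a(x_j)\otimes1_L)\big)\otimes1.
\]
Let $A$ be the inductive limit.

\nr{4.4} \begin{stm}{Theorem}
$A$ is a simple unital $AH$ algebra with $\cpr A\le\hr A\le K-2$ and $\rr A=\infty$.
\end{stm}

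\begin{proof}
If $0\ne a\in A_j$, then the image of $a$ in some $A_l$ is nonzero at $x_l$. Its image in $A_{l+1}$ vanishes nowhere and is therefore full. So $A$ is simple.

For $l\ge j$, the inclusion $A_j\subset A_{l+1}$ factors through $B_l\otimes1\subset B_l\otimes D(q_l,d_l)$. The bound on $\hr A$ now follows from 1.5 and 4.2.

Fix $n\ge1$ and put $j=2n+1$. We find $n$ self-adjoint elements of $A_j$ which show that $\rr A\ge n$. Let $\Lambda$ be the real space of vectors in $\C^{r_j}$ with real first coordinate. Since $\dim X_j\ge d_{j-1}=2nr_j$, the closed unit ball $\Omega$ of $\Lambda^n$ embeds in $X_j$. Trivialize $E_j$ over $\Omega$, and let $e$ be the first basis vector. By Tietze's theorem there are self-adjoint $a_1,\dots,a_n\in A_j$ with
\[
a_k(\omega)e=\omega_k\qquad\text{for }\omega=(\omega_1,\dots,\omega_n)\in\Omega.
\]
Suppose that $b_1,\dots,b_n\in A$ are self-adjoint, that $\sum b_k^2$ is invertible, and that $\sum\|a_k-b_k\|<1$. We may assume that all $b_k$ lie in some $A_l$ with $l>j$.

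Write $X_l=X_j\times Y$, where $Y$ is the product of the projective spaces added in steps $j,\dots,l-1$. By construction $E_{i+1}=E_i\oplus W_i$ for a bundle $W_i$, and $A_i$ acts on the summand $E_i$ in the original way. Thus $E_l=E_j\oplus W$ with $W=W_j\oplus\dots\oplus W_{l-1}$.

The ring $H^*(Y;\F_2)$ has one generator of degree one for each projective factor. The only relations are $x^{d_i+1}=0$ for the generators $x$ from step $i$. Over $\Omega\times Y$, the bundle $W_i$ is a sum of fewer than $r_{i+1}$ complexified real line bundles. The first Stiefel--Whitney class of each of these real line bundles is a linear form which involves a generator from step $i$ and none from later steps.

The top Stiefel--Whitney class $w$ of the real bundle underlying $W^{\oplus n}$ is the product of the $2n$-th powers of all these forms. Order the generators so that those from later steps are larger. In the lexicographically leading monomial of the product, a generator from step $i$ has exponent at most $2nr_{i+1}\le d_i$. Hence $w\ne0$.

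Now $s=(b_1e,\dots,b_ne)$ is a section of $\Lambda^n\oplus W^{\oplus n}$ over $\Omega\times Y$, because the $b_k$ are self-adjoint. It has no zeros, because $\sum b_k^2$ is invertible. Its distance from the section $s_0(\omega,y)=(\omega,0)$ is less than one. So the segment from $s$ to $s_0$ has no zeros over $\partial\Omega\times Y$. Consequently, $s$ and $s_0$ pull the Thom class back to the same element of $H^*(\Omega\times Y,\partial\Omega\times Y;\F_2)$.

For $s$ this element is zero. For $s_0$ it is the cross product of the generator of $H^{\dim\Omega}(\Omega,\partial\Omega;\F_2)$ with $w$, which is nonzero. This contradiction proves $\rr A\ge n$.
\end{proof}

\nr{4.5} {\bf Remark:} The algebra $A$ also has infinite stable rank, as $\rr A\le2\operatorname{sr}A-1$ (\cite{BP}). By the next theorem its nuclear dimension is infinite, so it is not $\mathcal Z$-stable (\cite{CETWW}). Thus Winter's $\mathcal Z$-stability theorem \cite{W3} has no analogue for the completely positive rank.

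\nr{4.6} When the approximations are coloured, one can perturb a different element on each colour. This gives a correct form of the conjecture. It is sharp, since equality holds for $C(X)$.

\medskip
\begin{stm}{Theorem}
For every $C^*$-algebra $A$ we have $\rr A\le\dn A$.
\end{stm}

\begin{proof}
Let $n=\dn A<\infty$. By \cite{WZ2}, Remark 2.11, we may assume that $A$ is unital. Let $\iota:A\to A_\infty=\ell^\infty(A)/c_0(A)$ be the canonical embedding. By \cite{WZ2}, Proposition 3.2, there are finite-dimensional algebras $F_\lambda^{(i)}$, $\lambda\in\mathbb N$, and c.p.\ contractions of order zero
\[
A\xrightarrow{\ \psi_i\ }F^{(i)}:=\prod_\lambda F_\lambda^{(i)}\Big/\bigoplus_\lambda F_\lambda^{(i)}\xrightarrow{\ \varphi_i\ }A_\infty,\qquad i=0,\dots,n,
\]
with $\sum_i\varphi_i\psi_i=\iota$. Write $\varphi_i=h_i\pi_i(\cdot)$ as in 1.1, and put $u_i=\psi_i(1)$. Each $\varphi_i\psi_i$ is dominated by the unital $*$-homomorphism $\iota$ in the c.p.\ order. Arveson's Radon--Nikodym theorem (\cite{Ar}, Theorem 1.4.2) therefore gives
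\begin{equation}\label{rn}
a\,h_i\pi_i(u_i)=h_i\pi_i(\psi_i(a)),\qquad a\in A.
\end{equation}

Let $a_0,\dots,a_n\in A$ be self-adjoint and let $\delta>0$. Since $\psi_i$ has order zero, $x_i=\psi_i(a_i)$ commutes with $u_i$. Lin's theorem \cite{Li} says that almost commuting self-adjoint contractions in a matrix algebra are close to commuting ones, uniformly in the size of the matrices. So $x_i$ and $u_i$ lift to commuting sequences of self-adjoint elements. Take the sign of the lift of $x_i$, using $+1$ on the kernel. This yields a self-adjoint unitary $s_i\in F^{(i)}$ which commutes with $x_i$ and $u_i$ and satisfies $s_ix_i=|x_i|$. Then
\[
(x_i+\delta s_iu_i)^2=(|x_i|+\delta u_i)^2\ge\delta^2u_i^2.
\]

Put $\tau=1/(2n+2)$, $f(t)=\max(t-\tau,0)$ and $g(t)=\min(t/\tau,1)$. In $A_\infty$ define
\[
b_i=a_i+\delta\,g(h_i)\pi_i(s_i),\qquad k_i=f(h_i)\pi_i(u_i).
\]
The $b_i$ are self-adjoint with $\|b_i-a_i\|\le\delta$, and the $k_i$ are positive contractions. Multiply (\ref{rn}) on the right by the function $f(t)/t$ of $h_i$. Since $gf=f$, we obtain
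\[
b_ik_i=f(h_i)\,\pi_i(x_i+\delta s_iu_i),\qquad\text{hence}\qquad b_i^2\ge b_ik_i^2b_i\ge\delta^2k_i^2.
\]
Moreover, $\sum k_i\ge\sum h_i\pi_i(u_i)-(n+1)\tau=1/2$. Therefore
\[
\sum_ib_i^2\ge\delta^2\sum_ik_i^2\ge\frac{\delta^2}{n+1}\Big(\sum_ik_i\Big)^2\ge\frac{\delta^2}{4(n+1)}.
\]
Represent each $b_i$ by a sequence of self-adjoint elements of $A$ within $\delta$ of $a_i$. For all late terms of these sequences, the sum of squares is invertible.
\end{proof}

\section{\large\sc Some open questions}

\nr{5.1} The constant $K$ in 4.1 is very large, and we have not determined the completely positive rank of the algebra in 4.3. What is the least $n$ for which there is an algebra with $\cpr A=n<\rr A$? We only know that $1\le n\le K-2$. In particular, does $\cpr A\le1$ imply $\rr A\le1$?

\nr{5.2} Does every unital nuclear algebra with properly infinite unit have completely positive rank two? The lower bound holds by 3.1, but our upper bound uses a tensor factor $\Oh_\infty$.

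\nr{5.3} All our upper bounds hold for the homogeneous rank. Whether $\cpr A=\hr A$ for all $A$ remains open, and so does the tensor product inequality proposed in \cite{W1}, 6.1.

\end{document}
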